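\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,toc,title]{appendix}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The Real Spectra of Doubly Stochastic $4\times4$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a doubly stochastic $4\times4$ matrix with trace $t$ and real eigenvalues $1\ge\lambda_2\ge\lambda_3\ge\lambda_4$. We prove:
\begin{enumerate}
\item if $A$ is symmetric then $(\lambda_3-\lambda_4)^2\le(1-\lambda_2)^2+t^2$,
\item if $\lambda_3+\lambda_4<0$ then $t\prod_{i=2}^4(1-\lambda_i)\le2(2-t)\prod_{i=2}^4(1+\lambda_i)$.
\end{enumerate}
Together with $\lambda_4\ge-1$ and $t\ge0$, the first inequality characterizes the spectra of symmetric doubly stochastic $4\times4$ matrices, and the second statement characterizes the real spectra of all doubly stochastic $4\times4$ matrices. This settles the symmetric and the real doubly stochastic inverse eigenvalue problems for $n=4$, the smallest order in which they were open.
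\end{abstract}

\section{Introduction}

A nonnegative square matrix is doubly stochastic if each of its rows and columns sums to $1$. The doubly stochastic inverse eigenvalue problem asks which lists $\sigma=(\lambda_1,\lambda_2,\dots,\lambda_n)$ occur as spectra of doubly stochastic $n\times n$ matrices. Its restriction to real lists is called RDIEP. If the matrix is also required to be symmetric, it is called SDIEP. These problems go back to Perfect and Mirsky~\cite{PM} and have been open for every $n\ge4$.

Perfect and Mirsky solved the case $n=3$, in which RDIEP and SDIEP have the same answer (see~\cite{MAMGK}). If the conditions on the row and column sums are dropped, then the case $n=4$ is classical too. By the results of Loewy and London~\cite{LL} and Fiedler~\cite{F}, a list of four real numbers is the spectrum of a nonnegative matrix, and even of a symmetric one, exactly when it contains its largest modulus and has a nonnegative sum.

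Our subject is the doubly stochastic case with $n=4$. Kaddoura and Mourad~\cite{KM} gave a sufficient condition for SDIEP in this order and conjectured that it is necessary. Jung and Kim~\cite{JK} later obtained the same condition by a more direct construction. On the side of necessity, Cao~\cite{Cao} recently found a real spectrum of a doubly stochastic $4\times4$ matrix that belongs to no symmetric doubly stochastic matrix, answering a question of Mourad~\cite{M}. The related problem of locating a single eigenvalue was solved for $n=4$ by Levick, Pereira and Kribs~\cite{LPK}.

Let $\sigma=(1,\lambda_2,\lambda_3,\lambda_4)$, where $1\ge\lambda_2\ge\lambda_3\ge\lambda_4\ge-1$, and suppose that $t=1+\lambda_2+\lambda_3+\lambda_4\ge0$. We prove that $\sigma$ is the spectrum of a symmetric doubly stochastic matrix if and only if
\begin{equation}\label{eq:S}
(\lambda_3-\lambda_4)^2\le(1-\lambda_2)^2+t^2 ,
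\end{equation}
and that it is the spectrum of a doubly stochastic matrix if and only if $\lambda_3+\lambda_4\ge0$ or
\begin{equation}\label{eq:R}
t(1-\lambda_2)(1-\lambda_3)(1-\lambda_4)\le2(2-t)(1+\lambda_2)(1+\lambda_3)(1+\lambda_4) .
\end{equation}
Both SDIEP and RDIEP are thereby solved for $n=4$. The new part of the first result is necessity. No novelty is claimed for the symmetric constructions, and we neither use the description of the region in~\cite{KM,JK} nor translate it into our notation. Lists with nonreal elements are not treated.

Our results resemble the work of Loewy and Spector~\cite{LS} on nonnegative symmetric $5\times5$ matrices, which builds on Laffey's extreme matrices~\cite{La}. There, too, an inequality between the trace and the eigenvalues is decided by the extreme matrices, and these have a few sparse zero patterns, built from a cycle with loops. In~\cite{LS} the patterns are derived from a commuting matrix and then examined one by one. Here we shift a given list until it is realized by a $4$-cycle with two adjacent loops, undirected for SDIEP and directed for RDIEP, and then prove that it cannot be shifted any further. A shift to a critical trace is also used by Jin, Ke and Sui~\cite{JKS}, and the matrix in Cao's example has our directed pattern.

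Section~\ref{sec:prelim} sets up the coordinates in which we work. Section~\ref{sec:main} contains the main theorems and reduces them to statements about the two patterns. The symmetric pattern is handled in Section~\ref{sec:C} and the directed one in Section~\ref{sec:D}. Some routine expansions are collected in the Appendices. No step relies on numerical computation.

\section{Preliminaries}\label{sec:prelim}

We write $I_n$ for the identity matrix and $\|\cdot\|$ for the Euclidean norm. Whenever the indices $i,j,l$ appear together, $\{i,j,l\}=\{1,2,3\}$.

Call a list $\sigma=(1,\lambda_2,\lambda_3,\lambda_4)$ with sum $t$ \emph{admissible} if $1\ge\lambda_2\ge\lambda_3\ge\lambda_4\ge-1$ and $t\ge0$. By the Perron--Frobenius Theorem, every real spectrum of a doubly stochastic $4\times4$ matrix, arranged in decreasing order, is admissible. For an admissible list put
\begin{gather*}
\tau=\tfrac12t,\qquad \nu_i=\lambda_{i+1}+1-\tau\quad(i=1,2,3),\\
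p=\nu_1+\nu_2+\nu_3,\qquad q=\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3,\qquad r=\nu_1\nu_2\nu_3,\\
\Gamma=pr+\tau^2(p^2-q-\tau^2).
\end{gather*}

\begin{observation}\label{obs:list}
We have $p=2-\tau$, $\nu_2+\nu_3=1-\lambda_2\ge0$ and $\nu_1-\tau=-(\lambda_3+\lambda_4)$. In particular, $\nu_1\ge\nu_2\ge|\nu_3|$. Inequality~\eqref{eq:S} is equivalent to $\tau^2+\nu_2\nu_3\ge0$, and inequality~\eqref{eq:R} is equivalent to $\Gamma\ge0$ (see Appendix~\ref{app:identities}).
\end{observation}

Conjugation by a Hadamard matrix is a standard way of producing doubly stochastic matrices with a given spectrum (see, for instance,~\cite{JP}). We use it as a system of coordinates. Let
\[
W=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},
\]
so that $W=W^T=W^{-1}$. Let $A$ be a real $4\times4$ matrix with trace $2\tau$ whose rows and columns sum to $1$. Then
\begin{equation}\label{eq:AN}
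WAW=(1)\oplus\bigl(N-(1-\tau)I_3\bigr),\qquad
N=\begin{pmatrix}d_1&b_3-k_3&b_2+k_2\\ b_3+k_3&d_2&b_1-k_1\\ b_2-k_2&b_1+k_1&d_3\end{pmatrix},
\end{equation}
for unique vectors $d,b,k\in\mathbb R^3$, and $\tr(N)=2-\tau$. Conversely, every real $N$ with trace $2-\tau$ arises from such a matrix $A$. The matrix $A$ is symmetric exactly when $k=0$. It has spectrum $\sigma$ exactly when $N$ has eigenvalues $\nu_1,\nu_2,\nu_3$, that is, when
\begin{equation}\label{eq:pqr}
\begin{aligned}
p&=d_1+d_2+d_3,\\
q&=d_1d_2+d_1d_3+d_2d_3+\|k\|^2-\|b\|^2,\\
r&=d_1d_2d_3+2b_1b_2b_3+\sum_{i=1}^3d_i(k_i^2-b_i^2)+2(b_1k_2k_3+b_2k_1k_3+b_3k_1k_2).
\end{aligned}
\end{equation}
The entries of $A$ are computed in Appendix~\ref{app:entries}, with the following outcome.

\begin{observation}\label{obs:nonneg}
$A$ is doubly stochastic if and only if, for all $i,j,l$,
\begin{alignat}{2}
d_i+b_i&\ge|k_j+k_l|,&\qquad d_i-b_i&\ge|k_j-k_l|,\label{eq:off}\\
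\tau+b_i&\ge|b_j+b_l|,&\qquad \tau-b_i&\ge|b_j-b_l|.\label{eq:diag}
\end{alignat}
\end{observation}

Taking $N=\diag(\nu_1,\nu_2,\nu_3)$ gives:

\begin{observation}\label{obs:diagonal}
An admissible list with $\nu_3\ge0$ is the spectrum of a symmetric doubly stochastic matrix.
\end{observation}

The next lemma contains what we need to know about the main diagonal of $A$. Put
\[
m=\min\{|b_1|,|b_2|,|b_3|\},\qquad \Delta=\|b\|^2-\tau^2 .
\]

\begin{lemma}\label{lem:Delta}
If \eqref{eq:diag} holds then $|b_i|\le\tau$ for all $i$, and $\Delta\le2m^2$. If also $b_1b_2b_3\le0$ then
\[
-\Delta\ge2\bigl(|b_1b_2|+|b_1b_3|+|b_2b_3|\bigr).
\]
\end{lemma}

\begin{proof}
The first claim is clear. Multiplying the two inequalities in \eqref{eq:diag} gives $\tau^2-b_i^2\ge b_j^2-b_l^2$, that is, $\Delta\le2b_l^2$, and $l$ is arbitrary. Next, \eqref{eq:diag} says that $\tau+\epsilon_1b_1+\epsilon_2b_2+\epsilon_3b_3\ge0$ for all signs with $\epsilon_1\epsilon_2\epsilon_3=1$. If $b_1b_2b_3\le0$, such signs can be chosen with $\epsilon_ib_i=-|b_i|$ for every $i$. Then $\tau\ge|b_1|+|b_2|+|b_3|$, and squaring gives the last claim.
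\end{proof}

Finally, we adapt the notion of extremality from~\cite{La}. For $0<\varepsilon<1$ let $\sigma_\varepsilon$ be the list obtained from $\sigma$ by the map $\lambda\mapsto(\lambda-\varepsilon)/(1-\varepsilon)$. The spectrum $\sigma$ of a (symmetric) doubly stochastic matrix is \emph{extreme} for RDIEP (SDIEP) if no $\sigma_\varepsilon$ is the spectrum of a (symmetric) doubly stochastic matrix.

\begin{observation}\label{obs:shift}
Passing from $\sigma$ to $\sigma_\varepsilon$ replaces $\nu_i$ by $\nu_i/(1-\varepsilon)$ and $\tau$ by $(\tau-2\varepsilon)/(1-\varepsilon)$.
\end{observation}

\section{Main Theorems}\label{sec:main}

We state the necessary conditions first, and then the two characterizations.

\begin{theorem}\label{th:necessary}
Let $A$ be a doubly stochastic $4\times4$ matrix with trace $t$ and real eigenvalues $1\ge\lambda_2\ge\lambda_3\ge\lambda_4$.
\begin{enumerate}
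\item If $A$ is symmetric then \eqref{eq:S} holds.
\item If $\lambda_3+\lambda_4<0$ then \eqref{eq:R} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:SDIEP}
A decreasing list $\sigma$ of four real numbers is the spectrum of a symmetric doubly stochastic matrix if and only if
\begin{enumerate}
\item $\sigma$ is admissible,
\item $\sigma$ satisfies \eqref{eq:S}.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{th:necessary}. Conversely, let $\sigma$ satisfy both conditions. If $\nu_3\ge0$, use Observation~\ref{obs:diagonal}. If $\nu_3<0$, then $\tau\ge\sqrt{-\nu_2\nu_3}$ by Observation~\ref{obs:list}, and Lemma~\ref{lem:realizeC} below provides the matrix.
\end{proof}

\begin{theorem}\label{th:RDIEP}
A decreasing list $\sigma$ of four real numbers is the spectrum of a doubly stochastic matrix if and only if
\begin{enumerate}
\item $\sigma$ is admissible,
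\item $\lambda_3+\lambda_4\ge0$, or $\sigma$ satisfies \eqref{eq:R}.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity again follows from Theorem~\ref{th:necessary}. For sufficiency there are two cases.
\begin{enumerate}
\item $\lambda_3+\lambda_4\ge0$.

Then $t-(\lambda_3-\lambda_4)=1+\lambda_2+2\lambda_4\ge1+\lambda_2-2\lambda_3\ge0$. So \eqref{eq:S} holds and Theorem~\ref{th:SDIEP} applies.

\item $\lambda_3+\lambda_4<0$ and \eqref{eq:R} holds.

If $\nu_3\ge0$, use Observation~\ref{obs:diagonal}. If $\nu_3<0$, Lemma~\ref{lem:realizeD} below provides the matrix.\qedhere
\end{enumerate}
\end{proof}

The second part of Theorem~\ref{th:necessary} is false without a hypothesis on $\lambda_3+\lambda_4$. Indeed,
\[
\frac13\begin{pmatrix}0&1&1&1\\1&2&0&0\\1&0&2&0\\1&0&0&2\end{pmatrix}
\]
has spectrum $(1,\frac23,\frac23,-\frac13)$ and trace $2$, so it violates \eqref{eq:R}. To compare the theorems, take $\sigma=(1,\frac12,\frac12,z)$ with $-1\le z\le\frac12$. This list is always the spectrum of a nonnegative symmetric matrix. It is the spectrum of a doubly stochastic matrix exactly when $z\ge-\frac12-\frac{3}{2\sqrt{17}}$, and of a symmetric doubly stochastic matrix exactly when $z\ge-\frac45$.

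We turn to Theorem~\ref{th:necessary}. Let $A$ be a doubly stochastic matrix with real spectrum $\sigma$, and let $d,b,k$ be as in \eqref{eq:AN}. We begin with some reductions.

\paragraph{Sign of $\nu_3$.} Suppose that $\nu_3\ge0$. Then $\tau^2+\nu_2\nu_3\ge0$, $r\ge0$ and $p^2-q\ge\nu_1^2$. If moreover $\lambda_3+\lambda_4<0$, then $\nu_1>\tau$, and so $\Gamma\ge0$. By Observation~\ref{obs:list}, both parts of the theorem hold. \emph{From now on $\nu_3<0$.} Consequently $p\ge\nu_1\ge\nu_2>0$ and $r<0$.

\paragraph{Normalization.} The relations \eqref{eq:pqr}, \eqref{eq:off} and \eqref{eq:diag} are preserved by each of the following operations:
\begin{enumerate}
\item permuting the coordinates of $d$, $b$ and $k$ in the same way,
\item replacing $k$ by $-k$,
\item changing the signs of $b_j,b_l,k_j,k_l$ simultaneously.
\end{enumerate}
So these operations replace $A$ by a doubly stochastic matrix with the same spectrum, which is symmetric if $A$ is. \emph{We may therefore take $d_1\ge d_2$, $d_1\ge d_3$ and $k_1,k_2,k_3\ge0$.} With this normalization, \eqref{eq:off} gives
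\begin{gather}
d_i\ge|b_i|+|k_j-k_l|\ge m,\qquad d_i\ge\max\{k_j,k_l\},\label{eq:d1}\\
d_i\ge|b_i|+k_j+k_l\quad\text{whenever } b_i<0.\label{eq:d2}
\end{gather}
We write $U=d_2+d_3$, so that $p=d_1+U$.

\paragraph{Zero patterns.} By Observation~\ref{obs:shift}, finding the extreme lists amounts to finding how small $\tau$ can be relative to $\nu_1,\nu_2,\nu_3$. We shall define positive numbers $\theta_C$ and $\theta_D$, which are homogeneous functions of degree one of $(\nu_1,\nu_2,\nu_3)$. When $\tau=\theta_C$ the list is realized by a symmetric matrix of pattern $C$, and when $\tau=\theta_D$ it is realized by a matrix of pattern $D$, where
\[
C=\begin{pmatrix}+&*&*&0\\ *&+&0&*\\ *&0&0&+\\0&*&+&0\end{pmatrix},\qquad
D=\begin{pmatrix}+&*&0&*\\ *&+&0&0\\0&*&0&+\\0&0&+&0\end{pmatrix}.
\]
Here $+$ stands for a positive entry and $*$ for a nonnegative one. \emph{Theorem~\ref{th:necessary} will follow once we show that these lists are extreme}, in the form $\tau\ge\theta_C$ for symmetric $A$ and $\tau\ge\theta_D$ for every $A$.

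\section{Pattern $C$}\label{sec:C}

Let $\sigma$ be an admissible list with $\nu_3<0$. In this section put $u=\nu_2+\nu_3$ and $\theta=\theta_C=\sqrt{-\nu_2\nu_3}$, and let
\[
A_C=\frac12\begin{pmatrix}
\tau+\theta&\nu_1-\theta&u&0\\
\nu_1-\theta&\tau+\theta&0&u\\
u&0&\tau-\theta&\nu_1+\theta\\
0&u&\nu_1+\theta&\tau-\theta
\end{pmatrix}.
\]

\begin{lemma}\label{lem:realizeC}
If $\tau\ge\theta_C$ then $A_C$ is a symmetric doubly stochastic matrix with spectrum $\sigma$.
\end{lemma}

\begin{proof}
By Appendix~\ref{app:entries}, $A_C$ corresponds to $d=(\nu_1,u,0)$, $b=(\theta,0,0)$ and $k=0$. The eigenvalues of $N$ are $\nu_1$ and the roots of $x^2-ux-\theta^2$, which are $\nu_2$ and $\nu_3$. By Observation~\ref{obs:list}, $u\ge0$ and $\theta\le\nu_2\le\nu_1$, so $A_C$ is nonnegative.
\end{proof}

Now let $A$ be a symmetric doubly stochastic matrix with spectrum $\sigma$, normalized as in Section~\ref{sec:main}.

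\begin{lemma}\label{lem:det}
$r+d_1\tau^2\ge0$.
\end{lemma}

\begin{proof}
Since $k=0$, \eqref{eq:pqr} gives
\[
r+d_1\tau^2=d_1d_2d_3+2b_1b_2b_3-d_1\Delta+(d_1-d_2)b_2^2+(d_1-d_3)b_3^2 .
\]
If $b_1b_2b_3\le0$, then Lemma~\ref{lem:Delta} and \eqref{eq:d1} give $-d_1\Delta\ge2d_1|b_2b_3|\ge2|b_1b_2b_3|$, and the remaining terms are nonnegative. If $b_1b_2b_3>0$, we use $\Delta\le2m^2$ and $d_i\ge m$ to get
\begin{align*}
r+d_1\tau^2&\ge md_2d_3+2m^3-2d_1m^2+(2d_1-U)m^2\\
&=m(d_2-m)(d_3-m)+m^3\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:C}
If $A$ is symmetric then $\tau\ge\theta_C$.
\end{theorem}

\begin{proof}
The matrix $N$ is symmetric, so $d_1\le\nu_1$ by interlacing. Lemma~\ref{lem:det} now gives $\nu_1(\nu_2\nu_3+\tau^2)\ge0$, and $\nu_1>0$.
\end{proof}

In view of Observation~\ref{obs:list}, this proves the first part of Theorem~\ref{th:necessary}.

\section{Pattern $D$}\label{sec:D}

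Again let $\sigma$ be an admissible list with $\nu_3<0$. The quadratic $g(x)=px^2-(p^2-q)x-r$ satisfies
\[
g(\nu_1)=-\nu_1(\nu_2+\nu_3)^2\le0,\qquad
g(p)=(\nu_1+\nu_2)(\nu_1+\nu_3)(\nu_2+\nu_3)\ge0 .
\]
Let $w$ be its largest root in $[\nu_1,p]$. In this section put $u=p-w\ge0$ and $\theta=\theta_D=\sqrt{-r/w}$. Dividing the equation $g(w)=0$ by $w$, we see that
\begin{equation}\label{eq:param}
p=w+u,\qquad q=pu-\theta^2,\qquad r=-w\theta^2 .
\end{equation}
Hence $p^2-q=pw+\theta^2$, and
\begin{equation}\label{eq:factor}
\Gamma=(\tau^2-\theta^2)(pw-\tau^2).
\end{equation}
Let
\[
A_D=\frac12\begin{pmatrix}
\tau+\theta&w-\theta-u&0&2u\\
w-\theta+u&\tau+\theta&0&0\\
0&2u&\tau-\theta&w+\theta-u\\
0&0&w+\theta+u&\tau-\theta
\end{pmatrix}.
\]
Up to interchanging the indices $3$ and $4$, the $4\times4$ example in~\cite{Cao} is $A_D$ with $\tau=\theta=\frac35$, $u=\frac14$ and $w=\frac{23}{20}$.

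The following lemma is where we use the fact that the $\nu_i$ are real.

\begin{lemma}\label{lem:w}
$w\ge3u$ and $w\ge u+\theta$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:w}
w\ge3u+\theta^2/w .
\end{equation}
If $u=0$, this follows from $\theta^2=\nu_1\nu_2|\nu_3|/w\le\nu_1^2\le w^2$. Let $u>0$. By \eqref{eq:param},
\[
x^3-px^2+qx-r=(x-w)(x^2-ux-\theta^2)+u^2x .
\]
Substituting $x=\nu_1$ gives $(w-\nu_1)(\nu_1-u-\theta^2/\nu_1)=u^2$. Since $w\ge\nu_1$, both factors are positive, and so their sum is at least $2u$. Thus $w\ge3u+\theta^2/\nu_1$, which implies \eqref{eq:w}.

In particular $w\ge3u$. If we had $w<u+\theta$, then $\theta^2/w>\theta^2/(u+\theta)\ge\theta-u$, and \eqref{eq:w} would give $w>2u+\theta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:realizeD}
If $\tau\ge\theta_D$ then $A_D$ is a doubly stochastic matrix with spectrum $\sigma$. When $\lambda_3+\lambda_4<0$, the condition $\tau\ge\theta_D$ is equivalent to \eqref{eq:R}.
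\end{lemma}

\begin{proof}
By Appendix~\ref{app:entries}, $A_D$ corresponds to $d=(w,0,u)$, $b=(\theta,0,0)$ and $k=(0,u,0)$. For these vectors \eqref{eq:pqr} becomes \eqref{eq:param}, so the spectrum is $\sigma$. If $\tau\ge\theta$, the entries are nonnegative by Lemma~\ref{lem:w}.

If $\lambda_3+\lambda_4<0$, then $pw\ge\nu_1^2>\tau^2$ by Observation~\ref{obs:list}. By \eqref{eq:factor}, $\Gamma\ge0$ if and only if $\tau\ge\theta$.
\end{proof}

Now let $A$ be any doubly stochastic matrix with spectrum $\sigma$, normalized as in Section~\ref{sec:main}. Our aim is to rule out the following assumption, which is in force in Lemmas~\ref{lem:basic}--\ref{lem:Gamma2}.

\begin{assumption}\label{as:small}
$\tau<\theta_D$.
\end{assumption}

By \eqref{eq:pqr} we have $\Gamma=\Gamma_1+\Gamma_2$ (see Appendix~\ref{app:identities}), where
\begin{align*}
\Gamma_1&=-(pd_1-\tau^2)\Delta+p\left((d_1-d_2)b_2^2+(d_1-d_3)b_3^2+2b_1b_2b_3\right),\\
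\Gamma_2&=p\Bigl(d_1d_2d_3+\sum_{i=1}^3d_ik_i^2+2(b_1k_2k_3+b_2k_1k_3+b_3k_1k_2)\Bigr)\\
&\qquad+\tau^2\left(d_2^2+d_2d_3+d_3^2-\|k\|^2\right).
\end{align*}

\begin{lemma}\label{lem:basic}
If $\Delta\le0$ then $d_1\ge\tau$. In all cases,
\begin{gather}
pd_1\ge\tau^2,\label{eq:pd}\\
(d_1-U)^2\ge4\left(d_2d_3-\Delta+\|k\|^2\right),\label{eq:gap}\\
\Gamma_1\ge p\left(2b_1b_2b_3-Um^2\right).\label{eq:Gamma1}
\end{gather}
\end{lemma}

\begin{proof}
We compute $p^2-2q-2\tau^2$ from \eqref{eq:pqr} and from \eqref{eq:param}. This gives
\[
\|d\|^2+2\Delta-2\|k\|^2=p(w-u)+2(\theta^2-\tau^2).
\]
By Lemma~\ref{lem:w}, $w-u\ge\theta$ and $w-u\ge\frac12p$. Hence Assumption~\ref{as:small} yields
\begin{equation}\label{eq:zone}
\|d\|^2+2\Delta-2\|k\|^2\ge\max\left\{p\tau,\tfrac12p^2\right\}.
\end{equation}
Note that $\|d\|^2\le pd_1$. If $\Delta\le0$, then \eqref{eq:zone} gives $p\tau\le pd_1$, so $d_1\ge\tau$ and \eqref{eq:pd} holds. If $\Delta>0$, then $pd_1\ge\|d\|^2\ge\|b\|^2>\tau^2$ by \eqref{eq:d1}.

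Inequality \eqref{eq:gap} follows from \eqref{eq:zone}, because $2\|d\|^2-p^2=(d_1-U)^2-4d_2d_3$.

Finally, \eqref{eq:pd} and Lemma~\ref{lem:Delta} give
\[
-(pd_1-\tau^2)\Delta\ge-2m^2(pd_1-\tau^2)\ge-2pd_1m^2 .
\]
As $(d_1-d_2)b_2^2+(d_1-d_3)b_3^2\ge(2d_1-U)m^2$, we obtain \eqref{eq:Gamma1}.
\end{proof}

Call an index $i$ \emph{exceptional} if $b_i<0$ and $k_j+k_l>m$.

\begin{lemma}\label{lem:noexc}
If $b_1b_2b_3>0$ and no index is exceptional, then $\Gamma\ge0$.
\end{lemma}

\begin{proof}
At most two of the $b_i$ are negative. For each of these, $k_jk_l\le\frac14m^2$, so
\[
2b_ik_jk_l\ge-\tfrac12|b_i|m^2\ge-\tfrac12b_1b_2b_3 .
\]
By \eqref{eq:d1}, $d_2^2\ge k_3^2$, $d_2d_3\ge k_1^2$ and $d_3^2\ge k_2^2$. Therefore $\Gamma_2\ge p(d_1d_2d_3-b_1b_2b_3)$. Adding \eqref{eq:Gamma1}, and using $d_i\ge m$ and $b_1b_2b_3\ge m^3$, we get
\[
\Gamma\ge p\left(md_2d_3-Um^2+m^3\right)=pm(d_2-m)(d_3-m)\ge0 .\qedhere
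\]
\end{proof}

In all other cases $d_1$ is large.

\begin{lemma}\label{lem:dominant}
If $b_1b_2b_3\le0$, or if some index is exceptional, then
\begin{equation}\label{eq:dominant}
d_1\ge U+2\|k\| .
\end{equation}
\end{lemma}

\begin{proof}
Since $d_1\ge\max\{d_2,d_3\}$, we have $U-d_1\le\min\{d_2,d_3\}$. Thus
\begin{equation}\label{eq:ifsmall}
d_1<U\quad\text{implies}\quad 0<(d_1-U)^2\le d_2d_3 .
\end{equation}
There are two cases.
\begin{enumerate}
\item $b_1b_2b_3\le0$.

Then $\Delta\le0$ by Lemma~\ref{lem:Delta}, and \eqref{eq:gap} gives $(d_1-U)^2\ge4d_2d_3+4\|k\|^2$. By \eqref{eq:ifsmall}, $d_1\ge U$, and \eqref{eq:dominant} follows.

\item $b_1b_2b_3>0$ and the index $i$ is exceptional.

Here $m>0$, and exactly two of $b_1,b_2,b_3$ are negative. We claim that $U>3m$. If $i\in\{2,3\}$, then $d_i>2m$ by \eqref{eq:d2}, while the other of $d_2,d_3$ is at least $m$. If $i=1$, then one of $b_2,b_3$ is negative, say $b_2$. By \eqref{eq:d1} and \eqref{eq:d2},
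\[
U\ge(m+k_1+k_3)+(m+|k_1-k_2|)\ge2m+k_2+k_3>3m .
\]
This proves the claim. Since $(d_2-m)(d_3-m)\ge0$, it follows that
\[
d_2d_3\ge mU-m^2>2m^2\ge\Delta .
\]
Also $2\|k\|^2\ge(k_j+k_l)^2>m^2$, so $3d_2d_3+4\|k\|^2>8m^2\ge4\Delta$. Now \eqref{eq:gap} gives both $(d_1-U)^2>d_2d_3$ and $(d_1-U)^2\ge4\|k\|^2$. The first inequality and \eqref{eq:ifsmall} show that $d_1\ge U$, and then the second is \eqref{eq:dominant}.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:Gamma2}
If \eqref{eq:dominant} holds then $\Gamma_2\ge0$. If in addition $b_2<0$ or $b_3<0$, then $\Gamma_2\ge pUm^2$.
\end{lemma}

\begin{proof}
Let $x_2=d_2-k_3$ and $x_3=d_3-k_2$, which are nonnegative by \eqref{eq:d1}. Put
\begin{gather*}
E=d_2d_3-k_2k_3=x_2k_2+x_3k_3+x_2x_3,\\
\kappa=\max\{k_2,k_3\},\qquad c=\max\{-b_2,0\}+\max\{-b_3,0\}.
\end{gather*}
By \eqref{eq:d1} and Lemma~\ref{lem:Delta}, the terms of $\Gamma_2$ satisfy
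\begin{align*}
d_2k_2^2+d_3k_3^2&\ge k_2k_3(k_2+k_3),\\
b_1k_2k_3+b_2k_1k_3+b_3k_1k_2&\ge-\tau k_2k_3-\kappa k_1c,\\
d_2^2+d_2d_3+d_3^2-\|k\|^2&\ge k_2k_3-k_1^2 .
\end{align*}
Substituting these bounds gives
\[
\Gamma_2\ge p\,(d_1E-2\kappa k_1c)+(pd_1-\tau^2)k_1^2+k_2k_3\left(p(d_1+k_2+k_3-2\tau)+\tau^2\right).
\]
The middle term is nonnegative by \eqref{eq:pd}. Since $d_1+k_2+k_3=p-x_2-x_3$, the last term equals
\[
k_2k_3\left((p-\tau)^2-p(x_2+x_3)\right),
\]
and $k_2k_3(x_2+x_3)\le\kappa(x_2k_2+x_3k_3)\le\kappa E$. Hence
\[
\Gamma_2\ge p\left((d_1-\kappa)E-2\kappa k_1c\right).
\]
By \eqref{eq:dominant} and $U\ge\kappa$, we have $d_1-\kappa\ge U+\kappa\ge2\kappa$. Therefore
\begin{equation}\label{eq:Gamma2}
\Gamma_2\ge p(d_1-\kappa)(E-k_1c).
\end{equation}
If $c=0$, this gives $\Gamma_2\ge0$. If $c>0$, it suffices to show that $E\ge k_1c+m^2$, because $d_1-\kappa\ge U$. Note that, by \eqref{eq:d2}, $x_i\ge|b_i|+k_1$ whenever $i\in\{2,3\}$ and $b_i<0$.
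\begin{enumerate}
\item Both $b_2$ and $b_3$ are negative.

Then $E\ge x_2x_3\ge(|b_2|+k_1)(|b_3|+k_1)\ge k_1c+m^2$.

\item Only one of them is negative, say $b_2$.

Then $c=|b_2|\ge m$, and $d_3\ge\max\{k_1,m\}$ by \eqref{eq:d1}. Hence
\begin{align*}
E\ge x_2d_3&\ge(c+k_1)d_3=k_1c+c(d_3-k_1)+k_1d_3\\
&\ge k_1c+m(d_3-k_1)+k_1m\ge k_1c+m^2 .\qedhere
\end{align*}
\end{enumerate}
\end{proof}

\begin{theorem}\label{th:D}
For every doubly stochastic matrix $A$ with spectrum $\sigma$ we have $\tau\ge\theta_D$.
\end{theorem}

\begin{proof}
Suppose that Assumption~\ref{as:small} holds. By Lemma~\ref{lem:w}, $pw\ge w^2\ge\theta^2>\tau^2$, so $\Gamma<0$ by \eqref{eq:factor}. We reach a contradiction by showing that $\Gamma\ge0$.

If $b_1b_2b_3>0$ and no index is exceptional, this is Lemma~\ref{lem:noexc}. Otherwise \eqref{eq:dominant} holds by Lemma~\ref{lem:dominant}, and two cases remain.
\begin{enumerate}
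\item $b_1b_2b_3>0$ and some index is exceptional.

Two of the $b_i$ are negative, so $b_2<0$ or $b_3<0$. Lemma~\ref{lem:Gamma2} gives $\Gamma_2\ge pUm^2$, while \eqref{eq:Gamma1} gives $\Gamma_1\ge-pUm^2$.

\item $b_1b_2b_3\le0$.

By Lemma~\ref{lem:Delta}, $-\Delta\ge2|b_1|(|b_2|+|b_3|)\ge0$, and so $d_1\ge\tau$ by Lemma~\ref{lem:basic}. By \eqref{eq:dominant}, $d_1\ge\frac12p$. Using \eqref{eq:d1}, we obtain
\[
pd_1-\tau^2\ge d_1U\ge\tfrac12p\,(|b_2|+|b_3|).
\]
Therefore
\[
-(pd_1-\tau^2)\Delta\ge p\,|b_1|(|b_2|+|b_3|)^2\ge4p\,|b_1b_2b_3| ,
\]
which gives $\Gamma_1\ge0$. By Lemma~\ref{lem:Gamma2}, $\Gamma_2\ge0$ as well.\qedhere
\end{enumerate}
\end{proof}

Theorem~\ref{th:D} and Lemma~\ref{lem:realizeD} prove the second part of Theorem~\ref{th:necessary}. The argument also identifies the extreme lists.

\begin{corollary}
An admissible list with $\nu_3<0$ is extreme for SDIEP if and only if $\tau=\theta_C$, and extreme for RDIEP if and only if $\tau=\theta_D$.
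\end{corollary}

\begin{proof}
Let $\theta$ be $\theta_C$ or $\theta_D$, and let $B$ be $A_C$ or $A_D$ accordingly. If $\tau<\theta$, the list is not realizable, by Theorems~\ref{th:C} and~\ref{th:D}. If $\tau>\theta$, then $B$ has a positive main diagonal, so $(B-\varepsilon I_4)/(1-\varepsilon)$ realizes $\sigma_\varepsilon$ for small $\varepsilon$. If $\tau=\theta$, then $B$ realizes $\sigma$, while no $\sigma_\varepsilon$ is realizable, by Observation~\ref{obs:shift} and the same two theorems.
\end{proof}

\begin{appendices}

\section{The entries of $A$}\label{app:entries}

The rows of $2W$ are $(1,\xi_1^T),\dots,(1,\xi_4^T)$, where
\[
\xi_1=(1,1,1)^T,\quad \xi_2=(1,-1,-1)^T,\quad \xi_3=(-1,1,-1)^T,\quad \xi_4=(-1,-1,1)^T .
\]
By \eqref{eq:AN}, $4a_{\alpha\beta}=1+\xi_\alpha^TN\xi_\beta-(1-\tau)\xi_\alpha^T\xi_\beta$. Here $\xi_\alpha^T\xi_\beta$ equals $3$ if $\alpha=\beta$ and $-1$ otherwise. Using $d_1+d_2+d_3=2-\tau$, we find
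\[
2a_{\alpha\alpha}=\tau+\xi_\alpha^Tb\qquad(\alpha=1,2,3,4)
\]
and
\begin{alignat*}{2}
2a_{12}&=d_1-b_1-k_2+k_3,&\qquad 2a_{21}&=d_1-b_1+k_2-k_3,\\
2a_{34}&=d_1+b_1-k_2-k_3,&\qquad 2a_{43}&=d_1+b_1+k_2+k_3,\\
2a_{13}&=d_2-b_2-k_3+k_1,&\qquad 2a_{31}&=d_2-b_2+k_3-k_1,\\
2a_{42}&=d_2+b_2-k_3-k_1,&\qquad 2a_{24}&=d_2+b_2+k_3+k_1,\\
2a_{14}&=d_3-b_3-k_1+k_2,&\qquad 2a_{41}&=d_3-b_3+k_1-k_2,\\
2a_{23}&=d_3+b_3-k_1-k_2,&\qquad 2a_{32}&=d_3+b_3+k_1+k_2 .
\end{alignat*}
Thus \eqref{eq:diag} says that the diagonal entries are nonnegative, and \eqref{eq:off} says the same of the off-diagonal entries.

\section{Identities}\label{app:identities}

\paragraph{Inequality \eqref{eq:S}.} Since $\nu_2+\nu_3=1-\lambda_2$ and $\nu_2-\nu_3=\lambda_3-\lambda_4$,
\[
(1-\lambda_2)^2+t^2-(\lambda_3-\lambda_4)^2=4(\tau^2+\nu_2\nu_3).
\]

\paragraph{Inequality \eqref{eq:R}.} We have $1+\lambda_{i+1}=\nu_i+\tau$, $1-\lambda_{i+1}=p-\nu_i$ and $2-t=p-\tau$. So the right-hand side of \eqref{eq:R} minus its left-hand side is
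\[
2(p-\tau)(r+\tau q+\tau^2p+\tau^3)-2\tau(pq-r)=2\left(pr+\tau^2(p^2-q-\tau^2)\right)=2\Gamma .
\]

\paragraph{The decomposition of $\Gamma$.} From \eqref{eq:pqr} and $p^2-d_1U=pd_1+U^2$ we get
\[
p^2-q-\tau^2=pd_1+\Delta+d_2^2+d_2d_3+d_3^2-\|k\|^2 .
\]
Also,
\[
d_1\tau^2-\sum_{i=1}^3d_ib_i^2=-d_1\Delta+(d_1-d_2)b_2^2+(d_1-d_3)b_3^2 .
\]
Multiply the first identity by $\tau^2$ and add $pr$, with $r$ taken from \eqref{eq:pqr}. By the second identity, the result is $\Gamma=\Gamma_1+\Gamma_2$.

\end{appendices}

\begin{thebibliography}{99}

\bibitem{Cao} S.~Cao. The real and the symmetric doubly stochastic inverse eigenvalue problems are different for all $n\ge4$. arXiv:2612.07048, 2026.

\bibitem{F} M.~Fiedler. Eigenvalues of nonnegative symmetric matrices. \emph{Linear Algebra Appl.}, 9:119--142, 1974.

\bibitem{JKS} J.~Jin, Z.~T. Ke, and B.~Sui. A new impossibility region for the $5\times5$ symmetric nonnegative inverse eigenvalue problem. arXiv:2608.19435, 2026.

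\bibitem{JP} C.~R. Johnson and P.~Paparella. Perron spectratopes and the real nonnegative inverse eigenvalue problem. \emph{Linear Algebra Appl.}, 493:281--300, 2016.

\bibitem{JK} J.~Jung and D.~Kim. Construction of $4\times4$ symmetric stochastic matrices with given spectra. \emph{Open Math.}, 2024. doi:10.1515/math-2023-0176.

\bibitem{KM} I.~Kaddoura and B.~Mourad. On a conjecture concerning the inverse eigenvalue problem of $4\times4$ symmetric doubly stochastic matrices. \emph{Int. Math. Forum}, 3:1513--1519, 2008.

\bibitem{La} T.~J. Laffey. Extreme nonnegative matrices. \emph{Linear Algebra Appl.}, 275/276:349--357, 1998.

\bibitem{LPK} J.~Levick, R.~Pereira, and D.~W. Kribs. The four-dimensional Perfect--Mirsky conjecture. \emph{Proc. Amer. Math. Soc.}, 143:1951--1956, 2015.

\bibitem{LL} R.~Loewy and D.~London. A note on an inverse problem for nonnegative matrices. \emph{Linear Multilinear Algebra}, 6:83--90, 1978.

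\bibitem{LS} R.~Loewy and O.~Spector. A necessary condition for the spectrum of nonnegative symmetric $5\times5$ matrices. arXiv:1602.05051, 2016.

\bibitem{M} B.~Mourad. On a spectral property of doubly stochastic matrices and its application to their inverse eigenvalue problem. \emph{Linear Algebra Appl.}, 436:3400--3412, 2012.

\bibitem{MAMGK} B.~Mourad, H.~Abbas, A.~Mourad, A.~Ghaddar, and I.~Kaddoura. An algorithm for constructing doubly stochastic matrices for the inverse eigenvalue problem. \emph{Linear Algebra Appl.}, 439:1382--1400, 2013.

\bibitem{PM} H.~Perfect and L.~Mirsky. Spectral properties of doubly-stochastic matrices. \emph{Monatsh. Math.}, 69:35--57, 1965.

\end{thebibliography}

\end{document}
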